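\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Gsp}{\mathcal{G}}
\newcommand{\msN}{\mathscr{N}}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\vp}{\varphi}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\vnt}{\mathbin{\bar{\otimes}}}
\newcommand{\brt}{\mathbin{\overline{\boxtimes}}}

\title{The standard form of a braided tensor product through invariant weights}
\author{Claude}
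\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two W$^*$-algebras acted on by a quasi-triangular locally compact quantum group, De Commer and Krajczok determined the standard Hilbert space, the modular conjugation and the standard implementation of the braided tensor product. We give a short proof of their theorem, in full generality, which uses no quantum groupoids, cocycle twists or Drinfeld doubles. When both algebras have invariant weights, the Tomita operator can be written down directly. The general case follows by passing to full corners.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\G=(M,\Delta)$ be a \emph{locally compact quantum group} \cite{KV00,KV03}, with left and right Haar weights $\vp$ and $\psi$. A \emph{unitary $\G$-representation} on a Hilbert space $\Hsp$ is a unitary $U\in M\vnt\mcB(\Hsp)$ with $(\Delta\otimes\id)U=U_{[13]}U_{[23]}$. It corresponds to a non-degenerate $*$-representation $\hat\pi_U$ of the universal group C$^*$-algebra $(\hat M_u,\hat\Delta_u)$, whose image is the norm closure of $\{(\omega\otimes\id)U\mid\omega\in M_*\}$ \cite{Kus01}. The tensor product $U\otimes_\G U'=U_{[12]}U'_{[13]}$ corresponds to $(\hat\pi_U\otimes\hat\pi_{U'})\hat\Delta_u^{\opp}$.

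A \emph{$\G$-W$^*$-algebra} is a W$^*$-algebra $A$ with a normal unital embedding $\gamma\colon A\to M\vnt A$ such that $(\Delta\otimes\id)\gamma=(\id\otimes\gamma)\gamma$. Vaes \cite{Vae01} attached to it a unitary $\G$-representation $U_\gamma$ on the standard Hilbert space $L^2(A)$, the \emph{standard implementation}. It implements $\gamma$, in the sense that $\gamma(a)=U_\gamma^*(1\otimes a)U_\gamma$.

A \emph{quasi-triangular structure} on $\G$ is a unitary multiplier $\hX_u$ of $\hat M_u\otimes\hat M_u$ such that
\begin{gather}
(\hat\Delta_u\otimes\id)\hX_u=\hX_{u[13]}\hX_{u[23]},\qquad(\id\otimes\hat\Delta_u)\hX_u=\hX_{u[13]}\hX_{u[12]},\label{EqBich}\\
\hX_u\hat\Delta_u(x)\hX_u^*=\hat\Delta_u^{\opp}(x),\qquad\forall x\in\hat M_u.\label{EqQT}
\end{gather}
Given $\G$-W$^*$-algebras $(A_1,\gamma_1)$ and $(A_2,\gamma_2)$, put $X=(\hat\pi_{U_{\gamma_1}}\otimes\hat\pi_{U_{\gamma_2}})(\hX_u)$ and represent both algebras on $L^2(A_1)\otimes L^2(A_2)$ by
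\begin{equation}\label{EqPi}
\pi_1(a)=X(a\otimes1)X^*,\qquad\pi_2(b)=1\otimes b.
\end{equation}
The \emph{braided tensor product} $A_1\brt A_2$ is the $\sigma$-weakly closed linear span of $\pi_1(A_1)\pi_2(A_2)$. It is a W$^*$-algebra, and it has a unique $\G$-action $\gamma_1\bowtie\gamma_2$ for which $\pi_1$ and $\pi_2$ are equivariant \cite[Theorem 4.9, Proposition 6.3]{DCKr24}; see \cite{NV10,MRW14} for the earlier C$^*$-algebraic constructions. Our subject is the following theorem of De Commer and Krajczok.

\begin{Theorem*}[\cite{DCKr25}]
For any quasi-triangular $(\G,\hX_u)$ and any $\G$-W$^*$-algebras $(A_1,\gamma_1)$, $(A_2,\gamma_2)$, there is a canonical unitary
\[
I_\boxtimes\colon L^2(A_1\brt A_2)\to L^2(A_1)\otimes L^2(A_2)
\]
which carries
\begin{enumerate}
\item the standard representation of $A_1\brt A_2$ to its defining representation,
\item the modular conjugation $J_{A_1\brt A_2}$ to $X(J_{A_1}\otimes J_{A_2})$,
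\item the standard implementation $U_{\gamma_1\bowtie\gamma_2}$ to $U_{\gamma_1}\otimes_\G U_{\gamma_2}$.
\end{enumerate}
\end{Theorem*}

By \emph{canonical} we mean that $I_\boxtimes$ is independent of all choices made in its construction, and hence natural for equivariant isomorphisms. No separability, regularity or amenability is assumed.

The proof in \cite{DCKr25}, the only earlier one known to us, realizes $A_1\brt A_2$ as a cocycle twist of $A_1\vnt A_2$. It relies on representations, actions and standard implementations of linking quantum groupoids, and on a universal lift for the cocycle of a generalized Drinfeld double. That route also yields results on general cocycle twists, which we do not reprove.

Our proof is modelled on the usual computation of the modular data of a tensor product. To see the idea, suppose that the $A_i$ have faithful invariant normal states, with vectors $\xi_i$. Then
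\[
\pi_2(b)\pi_1(a)(\xi_1\otimes\xi_2)=a\xi_1\otimes b\xi_2,\qquad(\pi_2(b)\pi_1(a))^*(\xi_1\otimes\xi_2)=X(a^*\xi_1\otimes b^*\xi_2),
\]
so the Tomita operator should be $X$ times that of the ordinary tensor product. Two observations turn this into a general proof. First, a weight can be handled like a state once a single vector is adjoined to its Hilbert space. Second, every action is equivariantly Morita equivalent to one with an invariant weight.

\begin{itemize}
\item In the \emph{first section}, we compute the modular data of a twisted tensor product of weights. No quantum groups appear there.
\item In the \emph{second section}, we apply this to crossed products to find $U_\gamma$ in the presence of an invariant weight, and we produce invariant weights by averaging.
\item In the \emph{third section}, we apply the same computation to braided tensor products and deduce the theorem.
\end{itemize}

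No result of \cite{DCKr25} is used. Besides modular theory, basic facts on quantum groups and bicharacters, and the definition of $A_1\brt A_2$, we need only the results of \cite{Vae01} listed in Section \ref{SecImpl}. The idea of amplifying an action in order to improve it appears already in the proof of \cite[Theorem 4.9]{DCKr24}. Our use of full corners is the linking algebra form of Morita equivalence \cite{Rie74}, which \cite{DCKr25} applies to group algebras and crossed products. Further credits are given in the text.

\medskip
\emph{Conventions}

Inner products are linear in the second variable, $\omega_{v,w}=\langle v,\cdot\,w\rangle$ and $\omega_v=\omega_{v,v}$. Indices in square brackets denote legs, and $[S]$ is the closed linear span of a set $S$ of vectors. For a normal, semi-finite, faithful (nsf) weight $\theta$ on $A$, we write $\Lambda_\theta\colon\msN_\theta\to L^2(A)$ for the GNS map, $S_\theta=J_A\nabla_\theta^{1/2}$ for the Tomita operator and $\sigma^\theta$ for the modular group.

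A projection $e\in A$ is \emph{full} if its central support is $1$. For any projection $e$ we identify $L^2(eAe)=eJ_AeJ_AL^2(A)$ \cite[Lemma 2.6]{Haa75}. If $e$ is fixed by $\sigma^\theta$, the GNS map and modular data of $\theta_{\mid eAe}$ are then the restrictions of those of $\theta$.

The left regular representation $\ww$ is given by $(\omega\otimes\id)(\ww^*)\Lambda_\vp(x)=\Lambda_\vp((\omega\otimes\id)\Delta(x))$, and it implements $\Delta$. The dual $\hat\G=(\hat M,\hat\Delta)$ acts standardly on $L^2(\G)=L^2(M)$, with left Haar weight $\hat\vp$, modular conjugation $\hat J$ and left regular representation $\hat\ww=\ww_{[21]}^*$.

\section{Twisted tensor products of weights}

\subsection{GNS maps}

We call a linear map from a subspace of a W$^*$-algebra to a Hilbert space \emph{closed} if its graph is closed for the product of the $\sigma$-weak and weak topologies (equivalently, of the $\sigma$-strong$^*$ and norm topologies). Cores of such maps are understood accordingly.

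Let $\theta$ be an nsf weight on $A$. We recall from modular theory \cite{Tak03} that $\Lambda_\theta$ is closed, that the vectors $\Lambda_\theta(x^*y)$ with $x,y\in\msN_\theta$ span a core for $S_\theta$, and that
\begin{equation}\label{EqLR}
xJ_A\Lambda_\theta(y)=J_AyJ_A\Lambda_\theta(x),\qquad\forall x,y\in\msN_\theta.
\end{equation}

For $z\in\mcB(\Gsp)\vnt A$ and $T\in\mcB(\Gsp,\Gsp\otimes L^2(A))$, we write $(\id\otimes\Lambda_\theta)(z)=T$ if
\[
(\omega\otimes\id)z\in\msN_\theta\quad\textrm{and}\quad\Lambda_\theta((\omega\otimes\id)z)=(\omega\otimes\id)T,\qquad\forall\omega\in\mcB(\Gsp)_*.
\]
It suffices to test this on a total set of functionals. Expansion in an orthonormal basis of $\Gsp$ gives the two usual rules. First, $T$ exists if and only if $\theta((\omega_v\otimes\id)(z^*z))$ is bounded over unit vectors $v$, and this number is then $\|Tv\|^2$. Second, in that case
\begin{equation}\label{EqModule}
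(\id\otimes\Lambda_\theta)(z'z(k\otimes1))=z'Tk,\qquad\forall z'\in\mcB(\Gsp)\vnt A,\ k\in\mcB(\Gsp).
\end{equation}
We use the same notation with $\Lambda_\theta$ on other legs.

The next lemma is standard; compare the appendix of \cite{Vae01}.

\begin{Lem}\label{LemGNS}
Let $C\subseteq\mcB(\Hsp)$ be a von Neumann algebra and $\msN\subseteq C$ a $\sigma$-weakly dense left ideal.
\begin{enumerate}
\item If $\Lambda\colon\msN\to\Hsp$ is a closed, injective $C$-module map, then there is an nsf weight $\theta$ on $C$ with $\msN_\theta=\msN$ and $\theta(x^*x)=\|\Lambda(x)\|^2$ for $x\in\msN$.
\item If $\theta$ is an nsf weight on $C$, and $\msN\subseteq\msN_\theta$ is $\sigma^\theta$-invariant, then $\msN$ is a core for $\Lambda_\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $y\in C^+$, put $\theta(y)=\|\Lambda(y^{1/2})\|^2$ if $y^{1/2}\in\msN$, and $\theta(y)=\infty$ otherwise. If $y=x_1^*x_1+x_2^*x_2$, polar decomposition gives $v_i\in C$ with $x_i=v_iy^{1/2}$ and $y^{1/2}=v_1^*x_1+v_2^*x_2$. So $\theta(y)$ is finite exactly when $x_1,x_2\in\msN$, and it then equals $\|\Lambda(x_1)\|^2+\|\Lambda(x_2)\|^2$. Hence $\theta$ is a faithful, semi-finite weight with $\msN_\theta=\msN$. If $y_j\uparrow y$ with $\sup_j\theta(y_j)<\infty$, then $y_j^{1/2}\to y^{1/2}$ $\sigma$-weakly and $\Lambda(y_j^{1/2})$ has a weak cluster point. Closedness gives $\theta(y)\leq\sup_j\theta(y_j)$, so $\theta$ is normal.

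(2) By (1), the closure of $(\Lambda_\theta)_{\mid\msN}$ defines an nsf weight $\theta'$. It is $\sigma^\theta$-invariant, and it agrees with $\theta$ on the span of $\msN^*\msN$, a $\sigma$-weakly dense, $\sigma^\theta$-invariant $*$-algebra of $\theta$-integrable elements. These properties force $\theta'=\theta$ \cite[Proposition 5.9]{PT73}.
\end{proof}

\subsection{Twisting by a compatible unitary}

For $i\in\{1,2\}$, let $\theta_i$ be an nsf weight on a W$^*$-algebra $A_i$. Write $\Hsp_i=L^2(A_i)$ and $\msN_i,\Lambda_i,J_i,\nabla_i$ for the associated data, and put $\Hsp=\Hsp_1\otimes\Hsp_2$.

\begin{Def}
A unitary $X$ on $\Hsp$ is \emph{compatible} with $(\theta_1,\theta_2)$ if
\begin{equation}\label{EqCompA}
X(A_1\otimes1)X^*\subseteq A_1\vnt\mcB(\Hsp_2),\qquad X^*(1\otimes A_2)X\subseteq\mcB(\Hsp_1)\vnt A_2,
\end{equation}
and if, for all $a\in\msN_1$ and $b\in\msN_2$,
\begin{equation}\label{EqCompB}
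(\Lambda_1\otimes\id)(X(a\otimes1)X^*)=X(\Lambda_1(a)\otimes1),\qquad(\id\otimes\Lambda_2)(X^*(1\otimes b)X)=X^*(1\otimes\Lambda_2(b)).
\end{equation}
\end{Def}

Define $\pi_1,\pi_2$ by \eqref{EqPi}, and let $C$ be the von Neumann algebra generated by their images. Condition \eqref{EqCompA} alone gives
\begin{equation}\label{EqCommutant}
A_1'\otimes1\subseteq C',\qquad X(1\otimes A_2')X^*\subseteq C'.
\end{equation}

\begin{Prop}\label{PropTwist}
Let $X$ be compatible with $(\theta_1,\theta_2)$. Then $C\subseteq\mcB(\Hsp)$ is the GNS representation of an nsf weight $\theta$ on $C$, with a GNS map $\Lambda$ such that, for $a\in\msN_1$ and $b\in\msN_2$,
\begin{equation}\label{EqGNSProd}
\Lambda(\pi_2(b)\pi_1(a))=\Lambda_1(a)\otimes\Lambda_2(b),\qquad\Lambda(\pi_1(a)\pi_2(b))=X(\Lambda_1(a)\otimes\Lambda_2(b)).
\end{equation}
Its modular conjugation is $X(J_1\otimes J_2)$, and $\sigma_t^\theta\pi_i=\pi_i\sigma_t^{\theta_i}$. Each of the sets $\pi_2(\msN_2)\pi_1(\msN_1)$ and $\pi_1(\msN_1)\pi_2(\msN_2)$ generates a left ideal which is a core for $\Lambda$.
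\end{Prop}

\begin{proof}
\emph{Step 1: adjoining a vector.} On $\Hsp_i^+=\Hsp_i\oplus\C\Omega_i$, consider the bounded operators
\[
\ell_i(a)=\begin{pmatrix}a&\Lambda_i(a)\\0&0\end{pmatrix},\qquad r_i(a)=\begin{pmatrix}J_iaJ_i&J_i\Lambda_i(a)\\0&0\end{pmatrix},\qquad a\in\msN_i.
\]
By \eqref{EqLR}, every $\ell_i(a)$ commutes with every $r_i(a')$. Extend $X$ to $\Hsp_1^+\otimes\Hsp_2^+$ by the identity on $\Hsp^\perp$, and put
\begin{align*}
L_1(a)&=X(\ell_1(a)\otimes1)X^*,&L_2(b)&=1\otimes\ell_2(b),\\
R_1(a)&=r_1(a)\otimes1,&R_2(b)&=X(1\otimes r_2(b))X^*.
\end{align*}
These operators preserve $\Hsp$. There $L_i$ restricts to $\pi_i$, and $R_i$ takes values in $C'$ by \eqref{EqCommutant}.

Every $L_i(\cdot)$ commutes with every $R_j(\cdot)$. This is obvious for $i\neq j$. The commutator of $L_1(a)$ and $R_1(a')$ vanishes on $\Hsp$ and on $\Hsp_1^+\otimes\Omega_2$ by what was just said. It vanishes on $\Omega_1\otimes\eta$, for $\eta\in\Hsp_2$, because \eqref{EqCompB} and \eqref{EqLR} give
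\[
X(a\otimes1)X^*(J_1\Lambda_1(a')\otimes\eta)=(J_1a'J_1\otimes1)X(\Lambda_1(a)\otimes\eta).
\]
After conjugation by $X^*$, the case $i=j=2$ is symmetric.

With $\Omega=\Omega_1\otimes\Omega_2$, we have
\begin{equation}\label{EqVacuum}
\begin{aligned}
L_2(b)L_1(a)\Omega&=\Lambda_1(a)\otimes\Lambda_2(b),&\quad L_1(a)L_2(b)\Omega&=X(\Lambda_1(a)\otimes\Lambda_2(b)),\\
R_1(a)R_2(b)\Omega&=J_1\Lambda_1(a)\otimes J_2\Lambda_2(b),&\quad R_2(b)R_1(a)\Omega&=X(J_1\Lambda_1(a)\otimes J_2\Lambda_2(b)).
\end{aligned}
\end{equation}

\emph{Step 2: the weight.} Let $\msR$ be the set of all products $R_1(a)R_2(b)$ and $R_2(b)R_1(a)$. Then $\msR\Omega$ is total in $\Hsp$, and no non-zero vector of $\Hsp$ is killed by all of $\msR$. Hence
\[
\{(x,\xi)\in C\times\Hsp\mid xR\Omega=R\xi\textrm{ for all }R\in\msR\}
\]
is the graph of a closed, injective $C$-module map $\Lambda$ on a left ideal $\msN$. By Step 1, this graph contains $(L_{\mid\Hsp},L\Omega)$ for $L=L_2(b)L_1(a)$ and for $L=L_1(a)L_2(b)$, which is \eqref{EqGNSProd}. In particular $\Lambda$ has dense domain and dense range. By Lemma \ref{LemGNS}(1), it is a GNS map for an nsf weight $\theta$.

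\emph{Step 3: the Tomita operator.} Let $S$ be the Tomita operator of $\Lambda$, and take $a\in\msN_1\cap\msN_1^*$ and $b\in\msN_2\cap\msN_2^*$. The operator $S_0=(J_1\otimes J_2)(\nabla_1\otimes\nabla_2)^{1/2}$ is the closure of
\[
\Lambda_1(a)\otimes\Lambda_2(b)\mapsto\Lambda_1(a^*)\otimes\Lambda_2(b^*),
\]
and $S_0^*=(J_1\otimes J_2)S_0(J_1\otimes J_2)$. From \eqref{EqGNSProd} we read off that $S\supseteq XS_0$.

For the reverse inclusion, note that $R=R_2(b)R_1(a)$ and $R^\flat=R_1(a^*)R_2(b^*)$ restrict to mutually adjoint operators on $\Hsp$. So for $x,y\in\msN$,
\[
\langle\Lambda(y^*x),R\Omega\rangle=\langle\Lambda(x),R\Lambda(y)\rangle=\langle R^\flat\Lambda(x),\Lambda(y)\rangle=\langle R^\flat\Omega,\Lambda(x^*y)\rangle.
\]
Thus $S^*R\Omega=R^\flat\Omega$. By \eqref{EqVacuum}, this says that $S^*X\supseteq S_0^*$, that is, $S^*\supseteq(XS_0)^*$. Therefore
\[
S=X(J_1\otimes J_2)(\nabla_1\otimes\nabla_2)^{1/2},
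\]
and this is the polar decomposition of $S$.

Since $\Lambda$ is injective, \eqref{EqGNSProd} now gives $\sigma^\theta_t(\pi_2(b)\pi_1(a))=\pi_2(\sigma_t^{\theta_2}(b))\pi_1(\sigma_t^{\theta_1}(a))$, first for $a\in\msN_1,b\in\msN_2$ and then for all $a,b$ by density. The claim on cores follows from Lemma \ref{LemGNS}(2).
\end{proof}

\section{Standard implementations and invariant weights}

Throughout this section, $\G$ is any locally compact quantum group and $(A,\gamma)$ is a $\G$-W$^*$-algebra.

\subsection{The standard implementation}\label{SecImpl}

We use the following results of Vaes. First, by \cite[Theorem 2.7]{Vae01},
\begin{equation}\label{EqRange}
\gamma(A)=\{y\in M\vnt A\mid(\Delta\otimes\id)y=(\id\otimes\gamma)y\}.
\end{equation}
Next, by \cite[Section 3]{Vae01}, an nsf weight $\theta$ on $A$ has a dual nsf weight $\tilde\theta$ on the crossed product $\G\ltimes A=((\hat M\otimes1)\cup\gamma(A))''$, with $\sigma_t^{\tilde\theta}\gamma=\gamma\sigma_t^\theta$. Its GNS representation is the identity representation on $L^2(\G)\otimes L^2(A)$, and its GNS map $\tilde\Lambda$ is the closure of the linear map
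\begin{equation}\label{EqDualGNS}
(m\otimes1)\gamma(a)\mapsto\Lambda_{\hat\vp}(m)\otimes\Lambda_\theta(a),\qquad m\in\msN_{\hat\vp},\ a\in\msN_\theta.
\end{equation}
If $\tilde J$ is the corresponding modular conjugation, then by definition $U_\gamma=(\hat J\otimes J_A)\tilde J$ (this is the adjoint of the unitary in \cite{Vae01}). It is a unitary $\G$-representation which implements $\gamma$ and does not depend on $\theta$ \cite[Sections 3 and 4]{Vae01}. Since $\tilde J^2=1$,
\begin{equation}\label{EqJU}
(\hat J\otimes J_A)U_\gamma(\hat J\otimes J_A)=U_\gamma^*.
\end{equation}

A projection $e\in A$ is \emph{invariant} if $\gamma(e)=1\otimes e$. The corner $eAe$ is then a $\G$-W$^*$-algebra.

\begin{Lem}\label{LemCorner}
If $e$ is invariant, then $U_\gamma$ commutes with $1\otimes e$ and $1\otimes J_AeJ_A$, and it restricts on $L^2(eAe)$ to the standard implementation for $eAe$.
\end{Lem}

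\begin{proof}
The first claim follows from $\gamma(e)=1\otimes e$ and \eqref{EqJU}. Choose $\theta$ such that $\sigma^\theta$ fixes $e$. Then $\sigma^{\tilde\theta}$ fixes $1\otimes e$. Compression by $1\otimes e$ is therefore continuous on the graph of $\tilde\Lambda$, and it replaces $a$ by $eae$ in \eqref{EqDualGNS}. So the corresponding corner of $\G\ltimes A$ is $\G\ltimes eAe$, and $\tilde\Lambda$ restricts there to the GNS map of the dual weight of $\theta_{\mid eAe}$. Hence $\tilde J$ restricts to the modular conjugation of that weight.
\end{proof}

\begin{Lem}\label{LemSub}
Let $U$ be a unitary $\G$-representation and $e$ a projection on its Hilbert space. If $U^*(1\otimes e)U\leq1\otimes e$, then equality holds.
\end{Lem}

\begin{proof}
We have $(1\otimes e)U(1\otimes e^\perp)=0$, so $e\hat\pi_U(\hat M_u)e^\perp=0$. As $\hat\pi_U(\hat M_u)$ is closed under adjoints, it commutes with $e$.
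\end{proof}

\subsection{Invariant weights}

\begin{Def}
A normal weight $\theta$ on $A$ is \emph{invariant} if $\theta((\omega\otimes\id)\gamma(a))=\theta(a)$ for all $a\in A^+$ and all normal states $\omega$ on $M$.
\end{Def}

Infinite values are allowed in this identity. The left Haar weight is invariant in this sense for the action $\Delta$ \cite[Proposition 3.1]{KV03}. For an nsf weight $\theta$ and a unitary $\G$-representation $U$ on $L^2(A)$, consider the condition
\begin{equation}\label{EqInv}
(\id\otimes\Lambda_\theta)(\gamma(a))=U^*(1\otimes\Lambda_\theta(a)),\qquad\forall a\in\msN_\theta.
\end{equation}
By \eqref{EqModule}, it implies that $U$ implements $\gamma$.

We will show that $U_\gamma$ satisfies \eqref{EqInv} whenever $\theta$ is invariant. Results of this kind are known: see \cite[Sections 2 and 4]{Vae01} for $\delta^{-1}$-invariant weights, and \cite{ET15,Kra26} for more on relatively invariant weights. The automatic unitarity in the next lemma is a case of \cite[Corollary 4.15]{BDS13}. We include the proofs, which are short once Proposition \ref{PropTwist} is available.

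\begin{Lem}\label{LemGNSImpl}
If $\theta$ is an invariant nsf weight, some unitary $\G$-representation $U$ satisfies \eqref{EqInv}.
\end{Lem}

\begin{proof}
By invariance and polarization, $T(v\otimes\Lambda_\theta(a))=(\id\otimes\Lambda_\theta)(\gamma(a))v$ defines an isometry. Its slices are given by $(\omega\otimes\id)(T)\Lambda_\theta(a)=\Lambda_\theta((\omega\otimes\id)\gamma(a))$. Hence $T\in M\vnt\mcB(L^2(A))$ and $(\Delta\otimes\id)T=T_{[23]}T_{[13]}$. For $e=TT^*$ we get
\[
\ww_{[12]}^*e_{[23]}\ww_{[12]}=T_{[23]}e_{[13]}T_{[23]}^*\leq e_{[23]}.
\]
By Lemma \ref{LemSub} this is an equality, so $e_{[13]}=T_{[23]}^*e_{[23]}T_{[23]}=1$. Take $U=T^*$.
\end{proof}

The following lemma is our source of compatible unitaries. Its first part is close to the universal lifting of actions in \cite[Section 4.3]{DCKr24}.

\begin{Lem}\label{LemAbsorb}
Let $U$ be a unitary $\G$-representation on $L^2(A)$ implementing $\gamma$. Let $X$ and $Y$ be unitaries on $L^2(A)\otimes\Gsp$ and $L^2(\G)\otimes\Gsp$ respectively, such that
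\begin{equation}\label{EqAbsorb}
U_{[12]}Y_{[13]}U_{[12]}^*=X_{[23]}Y_{[13]}.
\end{equation}
Then $X(A\otimes1)X^*\subseteq A\vnt\mcB(\Gsp)$. If moreover \eqref{EqInv} holds for an invariant nsf weight $\theta$, then
\[
(\Lambda_\theta\otimes\id)(X(a\otimes1)X^*)=X(\Lambda_\theta(a)\otimes1),\qquad\forall a\in\msN_\theta.
\]
\end{Lem}

\begin{proof}
Rewrite \eqref{EqAbsorb} as $U_{[12]}^*X_{[23]}=Y_{[13]}U_{[12]}^*Y_{[13]}^*$. For $a\in A$ and $z=X(a\otimes1)X^*$, this gives
\begin{equation}\label{EqAbsorb2}
U_{[12]}^*z_{[23]}U_{[12]}=Y_{[13]}\gamma(a)_{[12]}Y_{[13]}^*.
\end{equation}
So for any slice $d=(\id\otimes\omega)z$, the element $y=U^*(1\otimes d)U$ lies in $M\vnt A$. Moreover $(\Delta\otimes\id)y=U_{[23]}^*y_{[13]}U_{[23]}=(\id\otimes\gamma)y$. By \eqref{EqRange} we have $y\in\gamma(A)$, that is, $d\in A$. Thus $z\in A\vnt\mcB(\Gsp)$, and the left side of \eqref{EqAbsorb2} is $(\gamma\otimes\id)z$.

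Now let $a\in\msN_\theta$, and take unit vectors $v\in L^2(\G)$ and $w\in\Gsp$. By \eqref{EqAbsorb2}, the element $d=(\id\otimes\omega_w)(z^*z)$ satisfies
\[
(\omega_v\otimes\id)\gamma(d)=(\omega\otimes\id)\gamma(a^*a),\qquad\textrm{where }\omega=\omega_{Y^*(v\otimes w)}(\,\cdot\otimes1).
\]
Invariance gives $\theta(d)=\theta(a^*a)$, so $T=(\Lambda_\theta\otimes\id)(z)$ exists. Apply $\Lambda_\theta$ to the middle leg of \eqref{EqAbsorb2}. By \eqref{EqInv} and \eqref{EqModule},
\[
U_{[12]}^*(1\otimes T)=Y_{[13]}U_{[12]}^*Y_{[13]}^*(1\otimes\Lambda_\theta(a)\otimes1)=U_{[12]}^*X_{[23]}(1\otimes\Lambda_\theta(a)\otimes1).\qedhere
\]
\end{proof}

\begin{Prop}\label{PropImpl}
If an nsf weight $\theta$ and a unitary $\G$-representation $U$ satisfy \eqref{EqInv}, then $U=U_\gamma$. In particular, $U_\gamma$ satisfies \eqref{EqInv} for every invariant nsf weight.
\end{Prop}

\begin{proof}
We claim that the unitary $X=U$ on $L^2(\hat M)\otimes L^2(A)$ is compatible with $(\hat\vp,\theta)$. The second halves of \eqref{EqCompA} and \eqref{EqCompB} hold by \eqref{EqInv}. For the first halves, write the representation identity as
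\[
\hat\ww_{[12]}U_{[13]}\hat\ww_{[12]}^*=U_{[23]}U_{[13]},
\]
and apply Lemma \ref{LemAbsorb} to the $\hat\G$-W$^*$-algebra $(\hat M,\hat\Delta)$, with weight $\hat\vp$ and implementation $\hat\ww$.

Proposition \ref{PropTwist} now provides a GNS map $\Lambda$ on $C=U(\G\ltimes A)U^*$. By the second formula in \eqref{EqGNSProd}, the GNS map $x\mapsto U^*\Lambda(UxU^*)$ on $\G\ltimes A$ extends \eqref{EqDualGNS}. It equals $\tilde\Lambda$, since the left ideal generated by the elements $(m\otimes1)\gamma(a)$ is a core for both maps. Hence
\[
\tilde J=U^*\,U(\hat J\otimes J_A)\,U=(\hat J\otimes J_A)U,
\]
that is, $U=U_\gamma$. The last statement follows from Lemma \ref{LemGNSImpl}.
\end{proof}

\subsection{Invariant weights on amplifications}

For a unitary $\G$-representation $(\Gsp,Q)$, let $A^\Gsp$ denote $\mcB(\Gsp)\vnt A$ with the action
\[
\gamma^\Gsp(z)=Q_{[12]}^*U_{\gamma[13]}^*z_{[23]}U_{\gamma[13]}Q_{[12]}.
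\]
The projection onto a non-zero subrepresentation $\Gsp'\subseteq\Gsp$ gives a full invariant projection of $A^\Gsp$, with corner $A^{\Gsp'}$. For the trivial representation, $A^\C=A$.

\begin{Prop}\label{PropExist}
For a suitable $(\Gsp,Q)$, there is an invariant, normal, semi-finite weight $\theta$ on $A^\Gsp$ whose support $q$ is full and invariant. In particular, $\theta$ restricts to an invariant nsf weight on $qA^\Gsp q$.
\end{Prop}

\begin{proof}
\emph{Step 1: a square-integrable vector.} Let $V$ be the right regular representation with its legs flipped. This is the unitary $\G$-representation on $L^2(\G)$ given by
\[
(\omega\otimes\id)(V)\Lambda_\psi(y)=\Lambda_\psi((\id\otimes\omega)\Delta(y)),\qquad\forall y\in\msN_\psi.
\]
Fix a non-zero $y\in\msN_\vp\cap\msN_\psi$ and put $v=\Lambda_\psi(y)$. Such $y$ exist: we have $\psi=\vp_\delta$ with $\sigma_t^\vp(\delta)=\nu^t\delta$ \cite[Section 7]{KV00}, so $h=e^{-(\log\delta)^2}$ and $\delta^{1/2}h$ are bounded and $\sigma^\vp$-entire, and $y=xh$ works for any non-zero $x\in\msN_\vp$.

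Let $D$ be the space of $w\in L^2(\G)$ for which $\langle w,\Lambda_\psi(\cdot)\rangle$ extends to a functional $\rho_w\in M_*$. By \eqref{EqLR}, it contains $J_M\msN_\psi^*J_ML^2(\G)$, so it is dense. For $w\in D$, left invariance of $\vp$ gives
\[
c_w:=(\id\otimes\omega_{w,v})(V)=(\rho_w\otimes\id)\Delta(y)\in\msN_\vp.
\]

\emph{Step 2: averaging.} Let $(\Gsp,Q)$ be a direct sum of copies of $V$, one for each normal state $\chi$ on $A$, and write $w_\chi$ for the copy of $w$ in the summand $\chi$. Put
\[
\mu_\chi=\omega_{v_\chi}\otimes\chi,\qquad E_\chi=(\id\otimes\mu_\chi)\gamma^\Gsp\colon A^\Gsp\to M,\qquad\theta=\sum_\chi\vp\circ E_\chi.
\]
Then $\theta$ is a normal weight. It is invariant, because $E_\chi((\omega\otimes\id)\gamma^\Gsp(z))=(\omega\otimes\id)\Delta(E_\chi(z))$ and $\vp$ is invariant. If $w\in D$ is a unit vector and $k$ is the projection onto $\C w_\chi$, then $\theta(k\otimes1)=\vp(c_w^*c_w)<\infty$. These projections $k\otimes1$ have supremum $1$, so the left ideal $\msN_\theta$ is $\sigma$-weakly dense, and $\theta$ is semi-finite.

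\emph{Step 3: the support.} For every normal state $\omega$ we have $\theta((\omega\otimes\id)\gamma^\Gsp(q^\perp))=\theta(q^\perp)=0$. Hence $\gamma^\Gsp(q^\perp)\leq1\otimes q^\perp$, and $q$ is invariant by Lemma \ref{LemSub}. Thus $E_\chi(q^\perp)=\mu_\chi(q^\perp)1$, and $\theta(q^\perp)=0$ forces $\mu_\chi(q^\perp)=0$ for all $\chi$. A central projection $1\otimes z\leq q^\perp$ therefore has $\chi(z)=0$ for all $\chi$. So $q$ is full.
\end{proof}

\section{Application to braided tensor products}

Let $(\G,\hX_u)$ be quasi-triangular. For a pair $(A_1,A_2)$ of $\G$-W$^*$-algebras, we write $U_i=U_{\gamma_i}$, $J_i=J_{A_i}$ and $X=(\hat\pi_{U_1}\otimes\hat\pi_{U_2})(\hX_u)$, and we put
\[
\Hsp=L^2(A_1)\otimes L^2(A_2),\quad C=A_1\brt A_2,\quad\gamma=\gamma_1\bowtie\gamma_2,\quad U=U_1\otimes_\G U_2,\quad J=X(J_1\otimes J_2).
\]

\begin{Def}
A \emph{standard identification} for $(A_1,A_2)$ is a $C$-linear unitary $L^2(C)\to\Hsp$ which carries $J_C$ to $J$ and $U_\gamma$ to $U$.
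\end{Def}

The theorem asserts that every pair has a canonical standard identification.

\subsection{Pairs with invariant weights}

We begin with some identities that hold for every pair.

\begin{Lem}\label{LemAlg}
\begin{enumerate}
\item The unitary $X$ satisfies \eqref{EqCompA}. It is compatible with any pair of invariant nsf weights.
\item We have $J^2=1$ and $JCJ\subseteq C'$.
\item The representation $U$ implements $\gamma$, and $(\hat J\otimes J)U(\hat J\otimes J)=U^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The representation identity reads $U_{1[23]}\ww_{[12]}U_{1[23]}^*=\ww_{[12]}U_{1[13]}$, so that
\[
U_1(\hat\pi_\ww(x)\otimes1)U_1^*=(\hat\pi_\ww\otimes\hat\pi_{U_1})\hat\Delta_u^{\opp}(x),\qquad\forall x\in\hat M_u.
\]
Apply this to the first leg of $\hX_u$. By \eqref{EqBich}, we obtain \eqref{EqAbsorb} for $U_1$, $X$ and $Y=(\hat\pi_\ww\otimes\hat\pi_{U_2})(\hX_u)$. Lemma \ref{LemAbsorb} and Proposition \ref{PropImpl} give the first halves of \eqref{EqCompA} and \eqref{EqCompB}. The second halves follow in the same way from the pair $(A_2,A_1)$ and the unitary $\hX_{u[21]}^*$, which also satisfies \eqref{EqBich}.

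(2) Let $\hat R_u$ be the unitary antipode of $\hat M_u$. Equation \eqref{EqJU} says that $J_i\hat\pi_{U_i}(x)^*J_i=\hat\pi_{U_i}(\hat R_u(x))$, while \eqref{EqBich} implies $(\hat R_u\otimes\hat R_u)\hX_u=\hX_u$ \cite[Proposition 3.10]{MRW12}. So $J=(J_1\otimes J_2)X^*=J^{-1}$. It follows that
\begin{equation}\label{EqJPi}
J\pi_1(a)J=J_1aJ_1\otimes1,\qquad J\pi_2(b)J=X(1\otimes J_2bJ_2)X^*,
\end{equation}
and these operators lie in $C'$ by \eqref{EqCommutant}.

(3) By \eqref{EqQT},
\[
U=U_{1[12]}U_{2[13]}=X_{[23]}U_{2[13]}U_{1[12]}X_{[23]}^*.
\]
The first expression shows that $U$ implements $\gamma$ on $\pi_2(A_2)$, and the second that it does so on $\pi_1(A_1)$. Finally, \eqref{EqJU} gives $(\hat J\otimes J)U(\hat J\otimes J)=X_{[23]}U_{1[12]}^*U_{2[13]}^*X_{[23]}^*=U^*$.
\end{proof}

\begin{Prop}\label{PropWeightCase}
Let $\theta_i$ be invariant nsf weights on $A_i$, and let $\theta,\Lambda$ be as in Proposition \ref{PropTwist}. Then $I_{\theta_1,\theta_2}\colon\Lambda_\theta(x)\mapsto\Lambda(x)$ is a standard identification.
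\end{Prop}

\begin{proof}
Proposition \ref{PropTwist} applies by Lemma \ref{LemAlg}(1), and shows that $I_{\theta_1,\theta_2}$ is a $C$-linear unitary carrying $J_C$ to $J$. By Proposition \ref{PropImpl}, it remains to prove that
\[
(\id\otimes\Lambda)(\gamma(x))=U^*(1\otimes\Lambda(x)),\qquad\forall x\in\msN_\theta.
\]
The $x$ satisfying this form a left ideal, by \eqref{EqModule} and Lemma \ref{LemAlg}(3), and the restriction of $\Lambda$ to this ideal is closed. By the claim on cores in Proposition \ref{PropTwist}, we may therefore take $x=\pi_2(b)\pi_1(a)$ with $a\in\msN_1$ and $b\in\msN_2$.

Let $(f_k)$ be an orthonormal basis of $L^2(\G)$, and put $a_{v,w}=(\omega_{v,w}\otimes\id)\gamma_1(a)$ and $b_{v,w}=(\omega_{v,w}\otimes\id)\gamma_2(b)$. By equivariance of the $\pi_i$, and by \eqref{EqInv} for $U_1$ and $U_2$,
\begin{align*}
(\omega_{v,w}\otimes\id)\gamma(x)&=\sum_k\pi_2(b_{v,f_k})\pi_1(a_{f_k,w}),\\
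(\omega_{v,w}\otimes\id)(U_{2[13]}^*U_{1[12]}^*)\Lambda(x)&=\sum_k\Lambda_1(a_{f_k,w})\otimes\Lambda_2(b_{v,f_k}).
\end{align*}
The sums converge $\sigma$-weakly and weakly, respectively. The closed map $\Lambda$ sends each term of the first to the corresponding term of the second, which proves the claim.
\end{proof}

\subsection{Passing to full corners}

\begin{Prop}\label{PropMorita}
Let $e_i\in A_i$ be full invariant projections. Then $e=e_1\otimes e_2$ is a full invariant projection of $C$, and $eCe\cong e_1A_1e_1\brt e_2A_2e_2$. Restriction to $L^2(eCe)$ is a bijection from the standard identifications for $(A_1,A_2)$ to those for $(e_1A_1e_1,e_2A_2e_2)$.
\end{Prop}

\begin{proof}
\emph{Step 1: the corner.} By Lemma \ref{LemCorner}, $X$ commutes with $e_i$ and $J_ie_iJ_i$ placed on leg $i$. So $\pi_1(e_1)=e_1\otimes1$ commutes with $\pi_2(A_2)$, and $\pi_2(e_2)$ commutes with $\pi_1(A_1)$. Their product $e$ is an invariant projection of $C$. If $z\in C$ is central and $ze=0$, then $z\pi_1(e_1)=0$ since $e_2$ is full, and then $z=0$ since $e_1$ is full. Thus $e$ is full. By \eqref{EqJPi},
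\[
\Hsp_0:=eJeJ\Hsp=L^2(e_1A_1e_1)\otimes L^2(e_2A_2e_2),
\]
and by Lemma \ref{LemCorner}, the operators $X,J,U$ restrict on $\Hsp_0$ to the corresponding operators for the pair of corners. Since $e$ is full and $JCJ\subseteq C'$,
\begin{equation}\label{EqGenerate}
[C\Hsp_0]=JeJ\Hsp,\qquad[JCJ\Hsp_0]=e\Hsp,\qquad[Ce\Hsp]=\Hsp.
\end{equation}
By the middle equality, $eCe$ acts faithfully on $\Hsp_0$. Its image is $e_1A_1e_1\brt e_2A_2e_2$, because $e\pi_1(a)\pi_2(b)e=\pi_1(e_1ae_1)\pi_2(e_2be_2)$. This isomorphism is equivariant by Lemma \ref{LemAlg}(3).

A standard identification maps $L^2(eCe)=eJ_CeJ_CL^2(C)$ onto $\Hsp_0$. Its restriction is a standard identification by Lemma \ref{LemCorner}, applied to $C$.

\emph{Step 2: extension.} Conversely, let $I_0\colon L^2(eCe)\to\Hsp_0$ be a standard identification for the corners. A standard identification $I$ extending it must satisfy
\[
I(xJ_CyJ_C\xi)=xJyJI_0\xi,\qquad\forall x,y\in C,\ \xi\in L^2(eCe).
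\]
For $\eta,\eta'\in\Hsp_0$ we have
\[
\langle xJyJ\eta,x'Jy'J\eta'\rangle=\langle\eta,(ex^*x'e)J(ey^*y'e)J\eta'\rangle.
\]
This formula and \eqref{EqGenerate} also hold in $L^2(C)$, with $J_C$ and $L^2(eCe)$ in place of $J$ and $\Hsp_0$. So the prescription for $I$ defines a unitary extending $I_0$. It is $C$-linear and carries $J_C$ to $J$.

\emph{Step 3: equivariance.} Put $U'=(1\otimes I)U_\gamma(1\otimes I^*)$. Both $U$ and $U'$ have the two properties in Lemma \ref{LemAlg}(3), and both commute with $1\otimes e$. Let $\mathcal E\subseteq\Hsp$ be the largest closed subspace such that $U^*=U'^*$ on $L^2(\G)\otimes\mathcal E$. It contains $\Hsp_0$ by Lemma \ref{LemCorner} and the assumption on $I_0$. It is $C$-invariant, since $U^*(1\otimes x)=\gamma(x)U^*$ and likewise for $U'$. Hence $\mathcal E\supseteq JeJ\Hsp$. Conjugating by $\hat J\otimes J$, we find that $U=U'$ on $L^2(\G)\otimes e\Hsp$. This subspace reduces both operators, so $\mathcal E\supseteq e\Hsp$. By \eqref{EqGenerate}, $\mathcal E=\Hsp$.
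\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Existence]
For $i\in\{1,2\}$, choose a representation $\Gsp_i$ and a weight $\theta_i$ on $A_i^{\Gsp_i}$, with support $q_i$, having the properties in Proposition \ref{PropExist}. Put $B_i=A_i^{\C\oplus\Gsp_i}$, and let $p_i\in B_i$ be the projection given by the trivial summand $\C$. Then $p_i$ and $q_i$ are full invariant projections of $B_i$. The corner $p_iB_ip_i$ is $A_i$, and the corner $q_iB_iq_i$ carries the invariant nsf weight $\theta_i$.

By Proposition \ref{PropWeightCase}, the pair $(q_1B_1q_1,q_2B_2q_2)$ has the standard identification $I_{\theta_1,\theta_2}$. By Proposition \ref{PropMorita}, this extends uniquely to a standard identification for $(B_1,B_2)$, which in turn restricts to a standard identification $I_\boxtimes$ for $(A_1,A_2)$.
\end{proof}

\begin{proof}[Independence of the choices]
We first observe that the identifications of Proposition \ref{PropWeightCase} are compatible with corners. In the setting of that proposition, let $e_i\in A_i$ be full invariant projections fixed by $\sigma^{\theta_i}$. Then $e=e_1\otimes e_2$ is fixed by $\sigma^\theta$, so $\Lambda$ restricts to a GNS map on $eCe$. The restricted weights on the $e_iA_ie_i$ give a second GNS map on $eCe$. By \eqref{EqGNSProd}, the two agree on the left ideal of $eCe$ generated by $\pi_2(e_2\msN_2e_2)\pi_1(e_1\msN_1e_1)$, and by Lemma \ref{LemGNS}(2) this ideal is a core for both. Hence $I_{\theta_1,\theta_2}$ restricts to the identification given by the restricted weights.

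We now use Connes' balanced weight argument. If $(\Gsp_i,\theta_i)$ and $(\Gsp_i',\theta_i')$ are two choices, then $(\Gsp_i\oplus\Gsp_i',\theta_i\oplus\theta_i')$ is a third, with support $q_i+q_i'$. Let $I$ be the standard identification it produces for the pair of algebras $A_i^{\C\oplus\Gsp_i\oplus\Gsp_i'}$. By the observation, $I$ restricts at the projections $q_i$ to $I_{\theta_1,\theta_2}$. Its restriction to $(B_1,B_2)$ is therefore the unique extension used above, so its restriction at the $p_i$ is the unitary $I_\boxtimes$ of the first choice. By symmetry, it is also that of the second choice.

Equivariant isomorphisms transport one choice to another, so $I_\boxtimes$ is natural with respect to them.
\end{proof}

\begin{Rem}
Properties (1) and (2) of the theorem determine a unitary up to a self-adjoint unitary in the centre of $A_1\brt A_2$. So our $I_\boxtimes$ agrees with the unitary of \cite{DCKr25} up to such a factor; we have not compared the two constructions further.
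\end{Rem}

\begin{Rem}
Condition \eqref{EqQT} entered only in the statements about $\gamma$ and $U$. If these are left out, the same proof gives properties (1) and (2) for actions of two different quantum groups linked by a unitary satisfying \eqref{EqBich}. This case is also treated in \cite[Section 5.1]{DCKr25}.
\end{Rem}

\end{document}
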